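\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rigidity expanders of optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of graphs is a $d$-rigidity expander if its $d$-dimensional algebraic connectivity $a_d$ is bounded away from zero. Lew, Nevo, Peled and Raz constructed $k$-regular $d$-rigidity expanders for $k\ge 2d+1$, and it was conjectured that there are none for $k=2d$. We disprove this conjecture for every $d\ge2$, so that $k$-regular $d$-rigidity expanders exist exactly when $k\ge 2d$. More precisely, whenever $2d\le k<n$ and $kn$ is even, the maximum of $a_d$ over $k$-regular $n$-vertex graphs is $k/d$ up to an absolute constant factor. We deduce this from the existence, for all $d\ge2$ and $n\ge d+1$, of a minimally $d$-rigid $n$-vertex graph of maximum degree at most $2d$ for which $a_d$ is at least a positive absolute constant. These graphs also disprove a conjecture on minimally rigid graphs of bounded degree.
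\end{abstract}

\section{Introduction}

An expander of bounded degree needs many more edges than a connected graph does. Cubic expanders exist (see \cite{HLW}), but the Laplacian spectral gap of a cycle, or of a bounded-degree tree \cite{Kol}, tends to zero with its size. We show that this behaviour is special to dimension one. In the rigidity-theoretic version of expansion due to Jord\'an and Tanigawa \cite{JT}, a spectral gap in dimension $d\ge2$ requires neither more edges nor a larger degree than rigidity itself.

Let $G=(V,E)$ be a simple graph on $n\ge d+1$ vertices and let $p:V\to\R^d$. The pair $(G,p)$ is called a \emph{framework}. Write $d_{uv}$ for the unit vector in the direction of $p(u)-p(v)$, with $d_{uv}=0$ if $p(u)=p(v)$. The \emph{stiffness matrix} $L(G,p)$ is the symmetric matrix of the quadratic form
\begin{equation}\label{eq:form}
x^TL(G,p)x=\sum_{uv\in E}\ip{x(u)-x(v)}{d_{uv}}^2,\qquad x:V\to\R^d .
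\end{equation}
Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues. The first $\binom{d+1}2$ of them vanish, on account of the isometries of $\R^d$. The \emph{$d$-dimensional algebraic connectivity} of $G$, introduced in \cite{JT}, is
\[
a_d(G)=\sup_{p:V\to\R^d}\lambda_{\binom{d+1}{2}+1}(L(G,p)).
\]
Thus $a_1(G)$ is the Laplacian spectral gap, and $a_d(G)>0$ exactly when $G$ is generically rigid in $\R^d$, or \emph{$d$-rigid} (see \cite{AR}). A $d$-rigid graph has at least $dn-\binom{d+1}2$ edges, and it is \emph{minimally $d$-rigid} when equality holds. Following \cite{LNPR}, we call graphs $G_1,G_2,\ldots$ of increasing size a family of \emph{$d$-rigidity expanders} if $\inf_i a_d(G_i)>0$.

The edge count rules out $k$-regular $d$-rigidity expanders for $k<2d$. Lew, Nevo, Peled and Raz \cite[Theorem 1.2]{LNPR} constructed them for all $k\ge2d+1$. In the remaining case $k=2d$, their non-existence was conjectured in \cite[Conjecture 2]{JT} for $d=2$, and in \cite[Conjecture 6.2]{LNPR0} for general $d$. Our main result refutes both conjectures and determines the optimal spectral gap up to an absolute constant.

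\begin{theorem}\label{thm:regular}
There is an absolute constant $c>0$ with the following property. If $d\ge2$, $2d\le k<n$ and $kn$ is even, then some $k$-regular graph $G$ on $n$ vertices satisfies
\[
a_d(G)\ge c\,\frac kd .
\]
In particular, for $d\ge 2$, an infinite family of $k$-regular $d$-rigidity expanders exists if and only if $k\ge2d$.
\end{theorem}

The order $k/d$ cannot be improved. The trace of $L(G,p)$ is at most $2|E|$, so every $k$-regular graph on $n\ge d+1$ vertices satisfies
\begin{equation}\label{eq:trace}
a_d(G)\le\frac{kn}{dn-\binom{d+1}2}\le\frac{2k}{d}.
\end{equation}

Let $c_d(k)$ be the supremum of $\liminf_i a_d(G_i)$ over families of $k$-regular graphs of increasing size. The constructions in \cite{LNPR} give a lower bound on $c_d(k)$ of order $k/d$ when $k\ge3d$, but only of order $1/d^2$ when $k=2d+1$. It is asked in \cite[Section 8]{LNPR} whether $c_d(2d+1)\to0$ as $d\to\infty$. By Theorem \ref{thm:regular} the answer is negative, even with $2d$ in place of $2d+1$.

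We derive Theorem \ref{thm:regular} from a construction with no redundant edge.

\begin{theorem}\label{thm:minimal}
There is an absolute constant $c'>0$ such that, for all $d\ge2$ and $n\ge d+1$, some minimally $d$-rigid graph $G$ on $n$ vertices has maximum degree at most $2d$ and satisfies $a_d(G)\ge c'$.
\end{theorem}

This disproves, for every $d\ge2$, the conjecture that $a_d$ tends to zero on minimally $d$-rigid graphs of bounded degree \cite[Conjecture 8.2]{LNPR}. The degree bound is optimal for $n>d(d+1)$, by the edge count. The spectral bound is optimal up to the constant, since $a_d(G)\le1$ for every minimally $d$-rigid graph with more than three vertices \cite[Theorem 1.7]{LNPR}.

The idea of the proof is to let a framework perform a computation. A clique on $d+1$ vertices stores an infinitesimal isometry of $\R^d$, which is a skew-symmetric matrix of order $d+1$. We build frameworks, with all inner degrees equal to $2d$, that copy such a matrix or exchange some entries of two of them. For $d\ge2$ the exchange can be made in different bases, and this allows us to \emph{average} two matrices without raising any degree. We then arrange cliques on a binary tree, and force the value of each clique other than the root to be an average of values on the preceding level. The averaging follows an ordinary expander on each level, which makes the resulting linear system well conditioned.

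Several ingredients come from earlier work. The splitting of a stiffness matrix into graph Laplacians, one for each edge of a simplex, underlies the partition bounds of \cite{LNPR} and of Krivelevich, Lew and Michaeli \cite{KLM}. Kyng and Zhang \cite{KZ} encoded linear equations in planar frameworks to prove hardness results. Our gadgets are different, and must meet an exact degree constraint. For large $k$ we use the blow-up decomposition of Jung and Lew \cite{JL}. We also mention that Peled \cite{Pel} showed that a randomly embedded infinite $k$-regular tree has no nonzero square-summable infinitesimal motion exactly when $k\ge2d$. That result concerns the kernel and does not provide a spectral gap.

Section \ref{sec:prelim} restates the problem in homogeneous coordinates. Section \ref{sec:gadgets} constructs the gadgets, and Section \ref{sec:mixing} describes the computation they carry out. Theorems \ref{thm:minimal} and \ref{thm:regular} are proved in Sections \ref{sec:minimal} and \ref{sec:regular}, and Section \ref{sec:conclusion} lists some remaining questions.

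\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$ and $N=d+1$. All constants implicit in $O(\cdot)$ are absolute; in particular, they do not depend on $d$. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and let $\cS$ be the space of skew-symmetric $N\times N$ matrices with the Frobenius norm. Tuples of vectors or of elements of $\cS$ carry the Euclidean norm, and $\|\cdot\|_{\rm op}$ is the operator norm.

We use the classical projective description of infinitesimal motions (see \cite{CW}). Identify $\R^d$ isometrically with the affine hyperplane $\cH=\{z\in\R^N:\ip z\one=1\}$, so that frameworks take values in $\cH$. Different vertices may occupy the same point.

A \emph{field} on $(G,p)$ is a map $\xi:V\to\R^N$ with $\ip{\xi(v)}{p(v)}=0$ for all $v$. The \emph{strain} of an edge $uv$ is
\[
\ip{\xi(u)}{p(v)}+\ip{\xi(v)}{p(u)},
\]
and the \emph{energy} $\cE(\xi)$ is the sum of the squared strains of all edges. For $\Omega\in\cS$, the map $\Omega p:v\mapsto\Omega p(v)$ is a field whose strains all vanish.

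\begin{definition}
A framework $(G,p)$ is \emph{$K$-stable} if for every field $\xi$ there is $\Omega\in\cS$ with $\|\xi-\Omega p\|^2\le K\,\cE(\xi)$.
\end{definition}

\begin{lemma}\label{lem:stable}
Suppose that $(G,p)$ is $K$-stable, has at least $N$ vertices, and $\|p(v)\|^2\le5$ for all $v$. Then $a_d(G)\ge1/(20K)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection of $\R^N$ onto $\one^\perp$, the direction space of $\cH$. The maps $v\mapsto\pi\Omega p(v)$, for $\Omega\in\cS$, form a space $U$ of dimension at most $\binom{d+1}2$. Let $x:V\to\one^\perp$ be orthogonal to $U$, and put
\[
\xi(v)=x(v)-\ip{x(v)}{p(v)}\one .
\]
Then $\xi$ is a field, $\pi\xi=x$, and the strain of $uv$ is $-\ip{x(u)-x(v)}{p(u)-p(v)}$. Since $\|p(u)-p(v)\|^2\le20$, we have $\cE(\xi)\le20\,x^TL(G,p)x$. For a suitable $\Omega$, therefore,
\[
\|x\|^2\le\|x-\pi\Omega p\|^2\le\|\xi-\Omega p\|^2\le20K\,x^TL(G,p)x .
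\]
The Courant--Fischer theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $(G,p)$ be $K$-stable. Let $v$ be a vertex of degree $d$ such that the positions of $v$ and its neighbours form a basis of $\R^N$. Then the framework obtained by deleting $v$ is $K$-stable.
\end{lemma}

\begin{proof}
Given a field on $G-v$, we can choose $\xi(v)$ orthogonal to $p(v)$ so that all $d$ edges at $v$ have zero strain. Apply stability to this extension, which has the same energy.
\end{proof}

As in \cite{LNPR}, $P_{n,d}$ is the graph on $[n]$ in which $i$ and $j$ are adjacent when $0<|i-j|\le d$, and $C_{n,d}$ is its cyclic analogue. For $n\ge2d+1$, the graph $C_{n,d}$ is $2d$-regular and contains $P_{n,d}$. Note also that, by \eqref{eq:form}, adding edges cannot decrease $a_d$.

\section{Frameworks that compute linear maps}\label{sec:gadgets}

A \emph{port} in a framework is an ordered clique $(v_1,\dots,v_N)$ with $p(v_i)=e_i$ for all $i$. Its \emph{value} under a field $\xi$ is the matrix $X\in\cS$ with $X_{ij}=\ip{e_i}{\xi(v_j)}$ for $i<j$. Under the field $\Omega p$, every port has value $\Omega$.

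\begin{definition}
A \emph{gadget of width $m$} is a framework with $m$ numbered ports called \emph{inputs} and $m$ numbered ports called \emph{outputs}, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item These ports are pairwise disjoint, except that the $a$-th input may coincide with the $a$-th output. No edge joins two different inputs or two different outputs.
\item Every vertex $v$ satisfies $\|p(v)\|^2\le5$.
\item The degree of each vertex is $2d$, decreased by $N-i$ if it is the $i$-th vertex of an input, and by $i-1$ if it is the $i$-th vertex of an output.
\end{enumerate}
The gadget \emph{computes} a linear map $T:\cS^m\to\cS^m$ \emph{with constant} $K\ge1$ if $\|T\|_{\rm op}^2\le K$ and every field $\xi$, with input values $X\in\cS^m$ and output values $X'\in\cS^m$, satisfies
\begin{align}
\|X'-TX\|^2&\le K\,\cE(\xi),\label{eq:comp1}\\
\|\xi\|^2&\le K\big(\|X\|^2+\cE(\xi)\big).\label{eq:comp2}
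\end{align}
\end{definition}

To \emph{glue} two ports is to identify their corresponding vertices and clique edges. The \emph{concatenation} of two gadgets of equal width is formed by gluing the $a$-th output of the first to the $a$-th input of the second, for every $a$.

\begin{lemma}\label{lem:compose}
Let $\Gamma_1,\Gamma_2,\ldots$ be finitely many gadgets that compute $T_1,T_2,\ldots$ with constant $K$. Their disjoint union is a gadget that computes $\bigoplus_i T_i$ with constant $K$. If $\Gamma_1$ and $\Gamma_2$ have equal width, then their concatenation is a gadget that computes $T_2T_1$ with constant $4K^2$.
\end{lemma}

\begin{proof}
The first assertion follows by summation. In a concatenation, the degree of a glued vertex is the sum of its two degrees minus $d$. Since $(N-i)+(i-1)=d$, condition (iii) is preserved, and (i) and (ii) are clear.

Let $\xi$ be a field of energy $\cE$, with values $X,X',X''$ on the inputs, the glued ports and the outputs. Its restrictions to $\Gamma_1$ and $\Gamma_2$ each have energy at most $\cE$. Hence
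\[
\|X''-T_2T_1X\|^2\le2\|X''-T_2X'\|^2+2K\|X'-T_1X\|^2\le4K^2\cE .
\]
Moreover $\|X'\|^2\le2K(\|X\|^2+\cE)$, so
\[
\|\xi\|^2\le K(\|X\|^2+\cE)+K(\|X'\|^2+\cE)\le4K^2(\|X\|^2+\cE).\qedhere
\]
\end{proof}

\subsection{Wires and copies}

Consider a framework in which every vertex lies at one of $e_1,\dots,e_N$, and adjacent vertices lie at different points. For $i<j$, let $G_{ij}$ be the subgraph induced on the vertices at $e_i$ or $e_j$. Given a field $\xi$, define a function on $V(G_{ij})$ by
\[
\varphi_{ij}(z)=\begin{cases}\ip{e_i}{\xi(z)}&\text{if }p(z)=e_j,\\-\ip{e_j}{\xi(z)}&\text{if }p(z)=e_i.\end{cases}
\]
Then
\begin{equation}\label{eq:split}
\|\xi\|^2=\sum_{i<j}\|\varphi_{ij}\|^2,\qquad
\cE(\xi)=\sum_{i<j}\ \sum_{zz'\in E(G_{ij})}\big(\varphi_{ij}(z)-\varphi_{ij}(z')\big)^2 .
\end{equation}
The $(i,j)$ entry of the value of a port $(v_1,\dots,v_N)$ is $\varphi_{ij}(v_j)$. Write $\cE_{ij}$ for the inner sum in \eqref{eq:split}. By Cauchy--Schwarz along a path,
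\begin{equation}\label{eq:path}
\big(\varphi_{ij}(z)-\varphi_{ij}(z')\big)^2\le|V(G_{ij})|\,\cE_{ij}
\end{equation}
whenever $z$ and $z'$ lie in the same component of $G_{ij}$.

For $r\ge0$, the \emph{wire of length $r$} is the graph $P_{(r+1)N,d}$, with its vertices placed periodically at $e_1,\dots,e_N$. Its first $N$ vertices form the input and its last $N$ vertices form the output. This is a gadget of width one, and each $G_{ij}$ is a path on $2r+2$ vertices. By \eqref{eq:split} and \eqref{eq:path}, it computes the identity with constant $O((r+1)^2)$.

\begin{lemma}\label{lem:copy}
There is a gadget of width two, with $6N$ vertices and four disjoint ports, that computes the \emph{copy map} $(X,Y)\mapsto(X,X)$ with constant $O(1)$.
\end{lemma}

\begin{proof}
For $i\in[N]$, put $U_i=[N]\setminus\{i\}$ if $d$ is even, and $U_i=[N]\setminus\{i,i+1\}$ if $d$ is odd, with indices modulo $N$. Then $|U_i|$ is even, and we split $U_i$ into two sets $U_i^1,U_i^2$ of equal size. Since $N\ge3$,
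\begin{equation}\label{eq:cover}
j\in U_i\quad\text{or}\quad i\in U_j\qquad\text{for all }i\ne j.
\end{equation}

The vertices of the gadget are $u_i^a,w_i^a,v_i^a$, placed at $e_i$, for $i\in[N]$ and $a\in\{1,2\}$. The tuples $u^1,u^2$ are the input cliques and $v^1,v^2$ are the output cliques. For each pair $i<j$ we add six more edges, as follows. Let $x=w_i^2$ if $j\in U_i^2$, and $x=w_i^1$ otherwise. Let $y=w_j^2$ if $i\in U_j^2$, and $y=w_j^1$ otherwise. Define $x',y'$ by $\{x,x'\}=\{w_i^1,w_i^2\}$ and $\{y,y'\}=\{w_j^1,w_j^2\}$. The six edges are
\[
u_j^1x,\quad u_j^2x',\quad xy,\quad yv_i^1,\quad
\begin{cases}xy'&\text{if }j\in U_i,\\x'y'&\text{otherwise,}\end{cases}\quad
\begin{cases}yv_i^2&\text{if }i\in U_j,\\y'v_i^2&\text{otherwise.}\end{cases}
\]

The vertex $u_i^a$ has degree $d+i-1$ and $v_i^a$ has degree $d+N-i$, as required. For any $j\ne i$, the number of neighbours of $w_i^a$ at $e_j$ is $3$ if $j\in U_i^a$, is $1$ if $j\in U_i^{3-a}$, and is $2$ otherwise. As $|U_i^1|=|U_i^2|$, the degree of $w_i^a$ is $2d$.

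Each $G_{ij}$ has $12$ vertices, and each of them is connected in $G_{ij}$ to $u_j^1$ or to $u_j^2$. By \eqref{eq:split} and \eqref{eq:path}, this gives \eqref{eq:comp2}. By \eqref{eq:cover}, both $v_j^1$ and $v_j^2$ are connected in $G_{ij}$ to $u_j^1$. In the same way, this gives \eqref{eq:comp1}.
\end{proof}

\subsection{Swaps}

Choose a possibly empty collection of disjoint ordered pairs $(j,j')$ of distinct elements of $[N]$. For each chosen pair put
\begin{equation}\label{eq:basis}
b_j=\tfrac13(2e_j+e_{j'}),\qquad b_{j'}=2e_j-e_{j'},
\end{equation}
and put $b_i=e_i$ for all other indices. We call the matrix $B$ with columns $b_1,\dots,b_N$ \emph{admissible}. Its \emph{blocks} are the chosen pairs and the remaining singletons. The columns of $B$ lie in $\cH$ and have squared norm at most $5$. By the block structure, $\|B\|_{\rm op}$ and $\|B^{-1}\|_{\rm op}$ are $O(1)$.

\begin{lemma}\label{lem:basis}
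Let $B$ be admissible, and let $(P,Q)$ be $(I,B)$ or $(B,I)$. Denote the columns of $P$ and $Q$ by $p_i$ and $q_i$. Then, for all $Z\in\cS$,
\[
\|Z\|^2=O\Big(\sum_{i<j}(q_i^TZp_j)^2\Big).
\]
\end{lemma}

\begin{proof}
We first show that the quadratic form on the right is positive definite on $\cS$. For a block $(j,j')$, any two of $e_j,e_{j'},b_j,b_{j'}$ are linearly independent. Hence $q_1,\dots,q_i,p_{i+1},\dots,p_N$ is a basis for every $i$. Suppose that the form vanishes at $Z$, and that $Zq_j=0$ for all $j<i$. Then $Zq_i$ is orthogonal to $q_1,\dots,q_i$ by skew-symmetry, and to $p_{i+1},\dots,p_N$ because the form vanishes. So $Zq_i=0$, and induction gives $Z=0$.

If $i$ and $j$ lie in blocks $\alpha$ and $\beta$, possibly equal, then $q_i^TZp_j$ depends only on the entries of $Z$ in $\alpha\times\beta$. The form is therefore an orthogonal direct sum of positive definite forms, indexed by unordered pairs of blocks. Each summand is determined by the principal submatrices of $P$ and $Q$ on $\alpha\cup\beta$, together with the division of their indices into $\alpha$ and $\beta$. These submatrices have order at most four and entries in $\{0,\pm1,2,\frac13,\frac23\}$. So the summands come from a finite list that does not depend on $d$, and their eigenvalues are bounded below by a positive absolute constant.
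\end{proof}

Let $B$ be admissible and $F\subseteq\binom{[N]}2$. The \emph{swap} $\sigma_{B,F}:\cS^2\to\cS^2$ sends $(X,Y)$ to the pair $(X',Y')$ determined by
\[
\big(b_i^TX'b_j,\ b_i^TY'b_j\big)=
\begin{cases}
\big(b_i^TYb_j,\ b_i^TXb_j\big)&\text{if }\{i,j\}\in F,\\
\big(b_i^TXb_j,\ b_i^TYb_j\big)&\text{otherwise.}
\end{cases}
\]
It has norm $O(1)$, and $X'+Y'=X+Y$.

\begin{lemma}\label{lem:swap}
Every swap is computed with constant $O(1)$ by a gadget of width two with $8N$ vertices and four disjoint ports as inputs and outputs.
\end{lemma}

\begin{proof}
Take eight disjoint ordered cliques $u^a,w^a,z^a,v^a$ of size $N$, for $a\in\{1,2\}$. Place $u_i^a,v_i^a$ at $e_i$ and $w_i^a,z_i^a$ at $b_i$. The inputs are $u^1,u^2$ and the outputs are $v^1,v^2$. For all $i<j$ and $a\in\{1,2\}$, add the edges
\[
u_j^aw_i^a,\qquad z_j^av_i^a,\qquad
\begin{cases}w_j^az_i^{3-a}&\text{if }\{i,j\}\in F,\\w_j^az_i^a&\text{otherwise.}\end{cases}
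\]
The vertices $w_i^a$ and $z_i^a$ have degree $d+(N-i)+(i-1)=2d$, and the inputs and outputs have the required degrees. Each point is occupied by at most three neighbours of a given vertex $v$, and all these points are columns of $I$ or $B$. Thus every field $\eta$ satisfies
\begin{equation}\label{eq:bessel}
\cE(\eta)\le2\sum_v\sum_{u\sim v}\ip{\eta(v)}{p(u)}^2\le6\big(1+\|B\|_{\rm op}^2\big)\|\eta\|^2=O(\|\eta\|^2).
\end{equation}

Let $\xi$ be a field of energy $\cE$. Let $y$ be one of the eight cliques, and let $P\in\{I,B\}$ and $\Xi$ be the matrices with columns $p(y_i)$ and $\xi(y_i)$. Define $\Omega(y)\in\cS$ by requiring that $P^T\Omega(y)P$ agree with $P^T\Xi$ above the diagonal. If $y$ is a port, then $\Omega(y)$ is its value. The matrix $P^T(\Xi-\Omega(y)P)$ is strictly lower triangular, and its entries below the diagonal are the strains of the edges of $y$. Hence the field $\xi'$ that equals $\Omega(y)p$ on each clique $y$ satisfies
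\begin{equation}\label{eq:round}
\|\xi-\xi'\|^2=O(\cE),\qquad\cE(\xi')\le2\cE+2\cE(\xi-\xi')=O(\cE),
\end{equation}
where the last estimate uses \eqref{eq:bessel}.

For two different cliques $y,y'$, the strain of an edge $y_jy'_i$ under $\xi'$ is
\[
p(y'_i)^T\big(\Omega(y)-\Omega(y')\big)p(y_j).
\]
So \eqref{eq:round} and Lemma \ref{lem:basis} give
\[
\|\Omega(u^a)-\Omega(w^a)\|^2=O(\cE),\qquad\|\Omega(z^a)-\Omega(v^a)\|^2=O(\cE).
\]
Let $(Y_1,Y_2)=\sigma_{B,F}(\Omega(w^1),\Omega(w^2))$. The strains under $\xi'$ of the edges between $w^1\cup w^2$ and $z^a$ are the entries of $B^T(Y_a-\Omega(z^a))B$ above the diagonal. Hence
\[
\|Y_a-\Omega(z^a)\|^2=O(\cE).
\]
Since $\sigma_{B,F}$ has norm $O(1)$, these three estimates yield \eqref{eq:comp1}. They also give $\|\Omega(y)\|^2=O(\|\Omega(u^1)\|^2+\|\Omega(u^2)\|^2+\cE)$ for all eight cliques, which together with \eqref{eq:round} yields \eqref{eq:comp2}.
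\end{proof}

We regard an element of $\cS^m$ as the contents of $m$ \emph{registers}. A \emph{step} selects disjoint ordered pairs of registers, applies a copy map or a swap to each pair, and leaves the other registers unchanged. A \emph{program} is a sequence of steps.

\begin{proposition}\label{prop:program}
The linear map defined by a program of $\ell\ge1$ steps on $m$ registers is computed by a gadget with $(3\ell+1)mN$ vertices, with a constant that depends only on $\ell$. In this gadget, the graph distance between the inputs and the outputs is at least $\ell$.
\end{proposition}

\begin{proof}
For a single step, take a disjoint union of swap gadgets, of copy gadgets followed by two wires of length one, and of wires of length three for the unchanged registers. This gadget has $4mN$ vertices and constant $O(1)$, and its inputs are disjoint from its outputs. Concatenate the $\ell$ gadgets obtained in this way and apply Lemma \ref{lem:compose}.
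\end{proof}

\section{Averaging and mixing}\label{sec:mixing}

Swaps in the standard basis only move entries between registers. Combined with swaps in other bases, they produce averages. Below, $*$ denotes contents that we do not keep track of.

\begin{lemma}\label{lem:average}
There is a program of $50$ steps on four registers that maps every $(X,Y,*,*)$ to $\big(\frac{X+Y}2,\frac{X+Y}2,*,*\big)$.
\end{lemma}

\begin{proof}
Let $J,J'\subseteq[N]$ be disjoint sets of equal size. Fix a bijection $j\mapsto j'$ from $J$ to $J'$, and let $B$ be the corresponding admissible matrix. Order its blocks with the singletons first, and write $i\prec j$ if the block of $i$ strictly precedes the block of $j$. Put
\[
F=\big\{\{i,j\}:\ j\in J,\ i\prec j\big\}.
\]
Then $F$ contains every pair that meets $J$ and avoids $J'$. Consider the following five steps.
\begin{enumerate}
\item Copy register $2$ to register $3$.
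\item Copy register $2$ to register $4$.
\item Apply $\sigma_{I,F}$ to registers $(1,3)$.
\item Apply $\sigma_{B,F}$ to registers $(3,4)$.
\item Apply $\sigma_{I,F}$ to registers $(1,3)$ and to registers $(2,4)$.
\end{enumerate}
After the third step, register $4$ holds $Y$, and register $3$ holds the matrix $Z$ that agrees with $X$ on $F$ and with $Y$ elsewhere. Let $(R,R')=\sigma_{B,F}(Z,Y)$, and fix $j\in J$. For $i\prec j$ we have $\{i,j\}\in F$ and $\{i,j'\}\notin F$, so
\[
b_i^TRb_j=b_i^TYb_j,\qquad b_i^TRb_{j'}=b_i^TZb_{j'} .
\]
The families $(b_i)_{i\prec j}$ and $(e_i)_{i\prec j}$ have the same span, so these identities also hold with $e_i$ in place of $b_i$. By \eqref{eq:basis} they then read
\[
2R_{ij}+R_{ij'}=2Y_{ij}+Y_{ij'},\qquad2R_{ij}-R_{ij'}=2X_{ij}-Y_{ij'} .
\]
Adding them gives $R_{ij}=(X_{ij}+Y_{ij})/2$. As $R+R'=Z+Y$, the same holds for $R'_{ij}$. Thus the five steps replace the entries of registers $1$ and $2$ on $F$ by their averages, and leave the other entries of these two registers unchanged.

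Since $N\ge3$, we have $5\lfloor N/3\rfloor\ge N$. Partition $[N]$ into at most five sets $J$ of size at most $\lfloor N/3\rfloor$. For each $J$, run the five steps twice, with two disjoint choices of $J'$. Every pair that meets $J$ avoids one of these two choices, so every entry is averaged at least once. Averaging an entry again has no effect. Idle steps bring the total to $50$ if necessary.
\end{proof}

The only expanders we need as an input are ordinary cubic ones. The next statement is the cubic case of a theorem of Marcus, Spielman and Srivastava.

\begin{theorem}[\cite{MSS}]\label{thm:MSS}
For every even $m\ge2$ there is a bipartite multigraph on $m$ vertices that is a union of three perfect matchings and whose second largest adjacency eigenvalue is at most $2\sqrt2$.
\end{theorem}

The \emph{averaging operator} of a perfect matching replaces the values of a function at the two ends of each edge by their mean. It is an orthogonal projection that fixes the constant functions. The following lemma is a standard estimate for products of projections.

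\begin{lemma}\label{lem:mix}
For every $s\ge1$ there is a product $W_s$ of $300$ averaging operators on a set of size $2^s$ such that $\|W_sf\|\le\frac12\|f\|$ for all $f$ of mean zero.
\end{lemma}

\begin{proof}
Let $\Pi_1,\Pi_2,\Pi_3$ be the averaging operators of the matchings in Theorem \ref{thm:MSS}. The Laplacian of their union is $2\sum_t(I-\Pi_t)$, and its spectral gap is at least $3-2\sqrt2>1/6$. Let $f_0=f$ have mean zero, put $f_t=\Pi_tf_{t-1}$, and let
\[
\delta=\|f\|^2-\|f_3\|^2=\sum_{t=1}^3\|f_t-f_{t-1}\|^2 .
\]
Since $f_t$ lies in the image of $\Pi_t$, we have $\|(I-\Pi_t)f\|^2\le\|f-f_t\|^2\le t\delta$. Hence $\|f\|^2/6\le12\delta$, that is, $\|f_3\|^2\le\frac{71}{72}\|f\|^2$. As $(71/72)^{100}<1/4$, we may take $W_s=(\Pi_3\Pi_2\Pi_1)^{100}$.
\end{proof}

Let $h\ge1$ and $M=2^{h+1}-1$. View $[M]$ as a binary tree with root $1$, in which the parent of $a\ge2$ is $\lfloor a/2\rfloor$. Its levels are $\Lambda_s=\{2^s,\dots,2^{s+1}-1\}$, for $0\le s\le h$. Let $W_s$ act on functions on $\Lambda_s$, with $W_0$ the identity. For $f\in\R^M$, write $f_s$ for its restriction to $\Lambda_s$, and define
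\[
(Tf)(a)=(W_{s-1}f_{s-1})(\lfloor a/2\rfloor)\qquad\text{for }a\in\Lambda_s,\ 1\le s\le h.
\]
No value is assigned to the root. We also apply $T$ to elements of $\cS^M$, entry by entry.

\begin{lemma}\label{lem:tree}
Let $f\in\R^M$, and let $\mu$ be its mean on $\Lambda_h$. Then
\[
\sum_{a=1}^M(f(a)-\mu)^2\le12\sum_{a=2}^M\big(f(a)-(Tf)(a)\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu_s$ be the mean of $f_s$, and put
\[
\alpha_s=\|f_s-\mu_s\one\|,\qquad\beta_s=2^{s/2}|\mu_s-\mu|,\qquad\theta=1/\sqrt2 .
\]
The left-hand side of the inequality equals $\|\alpha\|^2+\|\beta\|^2$, and $\alpha_0=\beta_h=0$.

For $s\ge1$, let $g_s$ be the restriction of $f-Tf$ to $\Lambda_s$, and let $\gamma_s$ be its mean. On $\Lambda_s$, the function $Tf$ has mean $\mu_{s-1}$, so $\gamma_s=\mu_s-\mu_{s-1}$. By Lemma \ref{lem:mix}, the distance of this function from its mean is at most $\sqrt2\cdot\frac12\alpha_{s-1}=\theta\alpha_{s-1}$. Therefore
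\[
\alpha_s\le\theta\alpha_{s-1}+\|g_s-\gamma_s\one\|,\qquad
\beta_{s-1}\le\theta\beta_s+2^{s/2}|\gamma_s| .
\]
By the triangle inequality for sequences,
\[
(1-\theta)^2\|\alpha\|^2\le\sum_{s=1}^h\|g_s-\gamma_s\one\|^2,\qquad
(1-\theta)^2\|\beta\|^2\le\sum_{s=1}^h2^s\gamma_s^2 .
\]
The two right-hand sides add up to $\sum_s\|g_s\|^2$, and $(1-\theta)^{-2}<12$.
\end{proof}

\begin{lemma}\label{lem:treeprogram}
There is a program of $\ell=15003$ steps on $M$ registers that, on any input $X\in\cS^M$, leaves $(TX)_a$ in register $a$ for every $a\ge2$.
\end{lemma}

\begin{proof}
First apply $W_s$ to the registers in $\Lambda_s$, simultaneously for all $1\le s<h$. These levels contain fewer than $|\Lambda_h|$ registers in total. So each pair being averaged can be given its own two registers of $\Lambda_h$ as the last two registers in Lemma \ref{lem:average}. This stage takes $300\cdot50$ steps.

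Next, in one step, copy register $a$ to register $a+2^h$ for all $1\le a<2^h$. Finally, permute the contents of the registers by $a\mapsto2a$ and $a+2^h\mapsto2a+1$ for $1\le a<2^h$, and $2^h\mapsto1$. This takes two steps, because every permutation is a product of two involutions, and a swap with $F=\binom{[N]}2$ transposes two registers.
\end{proof}

\section{Minimally rigid expanders}\label{sec:minimal}

We now feed the outputs of the program back into its inputs, at every register except the root. The last two assertions of the next proposition are needed only in Section \ref{sec:regular}.

\begin{proposition}\label{prop:main}
There is an absolute constant $K_0$ such that, for all $d\ge2$ and $n\ge N$, there is a $K_0$-stable framework $(G,p)$ with $n$ vertices, $dn-\binom{d+1}2$ edges, maximum degree at most $2d$, and $\|p(v)\|^2\le5$ for all $v$. Moreover:
\begin{enumerate}[label=(\alph*)]
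\item If $n\ge2d+1$, then $G$ is a spanning subgraph of a $2d$-regular graph, which can be taken to be $C_{n,d}$ when $n<4d+2$.
\item If $n\ge2N$, then every point in the image of $p$ is occupied by at least two vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho=\lceil n/N\rceil$ and $\ell=15003$.

Suppose first that $\rho\le9\ell+1$. The wire of length $\rho-1$ is $O(1)$-stable, as one sees by applying \eqref{eq:comp2} to $\xi-\Omega p$, where $\Omega$ is the input value of $\xi$. Delete its last $\rho N-n$ vertices one at a time, using Lemma \ref{lem:delete}. This leaves $G=P_{n,d}$, which has all the stated properties.

\medskip\noindent\textbf{Construction.}
Now let $\rho\ge9\ell+2$. Choose the largest $M=2^{h+1}-1\ge3$ with $3\ell M+2\le\rho$. Then
\[
1\le\rho-3\ell M-1\le3\ell(M+1)\le6\ell M .
\]
Write $\rho-3\ell M-1=r_1+\dots+r_M$, with integers $0\le r_a\le6\ell$ and $r_1\ge1$. Take the gadget that Proposition \ref{prop:program} provides for the program of Lemma \ref{lem:treeprogram}, and attach a wire of length $r_a$ to its $a$-th output, for each $a$. By Lemma \ref{lem:compose}, the resulting gadget $\Gamma$ computes the same map with an absolute constant $K$.

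Let $(G^*,p)$ be obtained from $\Gamma$ by gluing the $a$-th output to the $a$-th input for every $a\ge2$. The inputs and outputs of $\Gamma$ are at distance at least three, and no edge joins two different inputs or two different outputs. Hence no loops or parallel edges arise. The number of vertices of $G^*$ is
\[
\Big((3\ell+1)M+\sum_ar_a-(M-1)\Big)N=\rho N .
\]
All degrees equal $2d$, except in the first input and the first output. In each of these two ports the degrees fall short of $2d$ by $\binom{d+1}2$ in total. So $G^*$ has $d\rho N-\binom{d+1}2$ edges.

\medskip\noindent\textbf{Stability.}
Let $\xi$ be a field on $G^*$ of energy $\cE$. Regarded as a field on $\Gamma$, it has energy at most $2\cE$, and its input and output values satisfy $X'_a=X_a$ for $a\ge2$. By \eqref{eq:comp1} and Lemma \ref{lem:treeprogram},
\[
\sum_{a=2}^M\|X_a-(TX)_a\|^2\le2K\cE .
\]
Let $\Omega\in\cS$ be the mean of $X_a$ over $a\in\Lambda_h$. Applying Lemma \ref{lem:tree} to each entry gives $\sum_{a=1}^M\|X_a-\Omega\|^2\le24K\cE$. The field $\xi-\Omega p$ has input values $X_a-\Omega$ and the same strains as $\xi$. Thus \eqref{eq:comp2} gives
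\[
\|\xi-\Omega p\|^2\le K(24K\cE+2\cE)\le26K^2\cE
\]
on $\Gamma$, and therefore also on $G^*$. So $(G^*,p)$ is $26K^2$-stable.

To obtain $G$, delete one at a time the last $\rho N-n<N$ vertices of the first attached wire. By Lemma \ref{lem:delete}, $(G,p)$ is $26K^2$-stable. Each deletion removes $d$ edges, so $G$ has $dn-\binom{d+1}2$ edges.

\medskip\noindent\textbf{Assertions (a) and (b).}
Let $x_1,\dots,x_N$ be the first input, and let $y_1,\dots,y_N$ be the last $N$ remaining vertices of the first attached wire, in order. Then $x_i$ has degree $2d-(N-i)$, $y_j$ has degree $2d-(j-1)$, and all other vertices have degree $2d$. No $x_i$ is adjacent to any $y_j$. Adding the edges $x_iy_j$ for all $i<j$ therefore yields a $2d$-regular graph. The case $n<4d+2$ falls under the first part of the proof, so (a) holds.

For (b), each $e_i$ is occupied in each of the $M\ge3$ inputs. Any other point in the image of $p$ is occupied by four inner vertices of a swap gadget.
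\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
By Lemma \ref{lem:stable}, the graph $G$ of Proposition \ref{prop:main} satisfies $a_d(G)\ge1/(20K_0)$. In particular it is $d$-rigid. Having $dn-\binom{d+1}2$ edges, it is minimally $d$-rigid.
\end{proof}

\section{Existence of regular rigidity expanders}\label{sec:regular}

Proposition \ref{prop:main}(a) already gives the case $k=2d$ of Theorem \ref{thm:regular}. For larger $k$ we use blow-ups. In a \emph{blow-up} of a framework, each vertex $v$ is replaced by $t_v$ pairwise non-adjacent copies at the point $p(v)$, and each edge is replaced by a complete bipartite graph. The next lemma adapts an eigenvalue bound of Jung and Lew \cite{JL} to our setting.

\begin{lemma}\label{lem:blowup}
Let $(G,p)$ be $K$-stable, with every point in the image of $p$ occupied at least twice. If $1\le t\le t_v\le2t$ for all $v$, then the blow-up is $(2K/t)$-stable.
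\end{lemma}

\begin{proof}
Let $v$ be a vertex of $G$ and let $y\perp p(v)$. Consider the field that equals $y$ at $v$ and vanishes elsewhere. Since another vertex lies at $p(v)$, its squared distance from any $\Omega p$ is at least $\|y-\Omega p(v)\|^2+\|\Omega p(v)\|^2\ge\|y\|^2/2$. By stability,
\begin{equation}\label{eq:local}
\|y\|^2\le2K\sum_{u\sim v}\ip y{p(u)}^2 .
\end{equation}

Write a field on the blow-up as $\xi(v,a)=\bar\xi(v)+\eta(v,a)$, where $a\in[t_v]$ and $\sum_a\eta(v,a)=0$. Then $\bar\xi$ is a field on $G$; denote its strains by $s_{uv}$. The cross terms in the energy cancel, and \eqref{eq:local} gives
\[
\cE(\xi)=\sum_{uv\in E(G)}t_ut_vs_{uv}^2+\sum_{v,a}\sum_{u\sim v}t_u\ip{\eta(v,a)}{p(u)}^2
\ge t^2\cE(\bar\xi)+\frac t{2K}\|\eta\|^2 .
\]
Choose $\Omega$ with $\|\bar\xi-\Omega p\|^2\le K\cE(\bar\xi)$ on $G$. On the blow-up we then have
\[
\|\xi-\Omega p\|^2\le2tK\,\cE(\bar\xi)+\|\eta\|^2\le\frac{2K}t\,\cE(\xi).\qedhere
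\]
\end{proof}

It remains to make the graphs regular, which is routine.

\begin{lemma}\label{lem:complete}
Let $r\ge2$ be even and let $G$ be a graph on $n$ vertices.
\begin{enumerate}[label=(\alph*)]
\item If $n>9r$ and $G$ has maximum degree at most $r/2$, then $G$ is a spanning subgraph of an $r$-regular graph.
\item Suppose that $G$ is $r$-regular, and that either $n\ge2r+2$ or $G=C_{n,r/2}$. If $r\le k<n$ and $kn$ is even, then $G$ is a spanning subgraph of a $k$-regular graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Among the graphs on $V(G)$ that contain $G$ and have maximum degree at most $r$, let $G'$ have the most edges. Its vertices of degree less than $r$ form a clique, so there are at most $r$ of them. Hence $G'$ has at least $(n-r)r/4>2r^2$ edges outside $G$.

Suppose that $G'$ is not $r$-regular. By parity, there are vertices $u,v$ of degree less than $r$ such that either $u\ne v$, or $u=v$ has degree at most $r-2$. Together with their neighbours they form a set of at most $2r$ vertices, which meets at most $2r^2$ edges. So some edge $xy$ of $G'$ outside $G$ avoids this set. Replacing $xy$ by $ux$ and $vy$ contradicts the choice of $G'$.

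(b) The complement of $G$ is $(n-1-r)$-regular. If $n$ is odd, then $k$ is even, and the complement splits into $2$-factors by Petersen's theorem. If $n$ is even, then the complement has a perfect matching. Indeed, for $n\ge2r+2$ it is Hamiltonian by Dirac's theorem, and for $G=C_{n,r/2}$ it contains all antipodal pairs. The rest of the complement again splits into $2$-factors. In both cases, a union of some of these factors is $(k-r)$-regular, and we add it to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Suppose first that $2d\le k<72d$. By Proposition \ref{prop:main}(a) and Lemma \ref{lem:complete}(b), the $n$-vertex graph of Proposition \ref{prop:main} is a spanning subgraph of a $k$-regular graph $G$. Hence
\[
a_d(G)\ge\frac1{20K_0}\ge\frac1{1440K_0}\cdot\frac kd .
\]

Now let $k\ge72d$. Put $t=\lfloor k/(72d)\rfloor\ge k/(144d)$ and $m=\lfloor n/t\rfloor$. Then $m\ge72d\ge2N$ and $mt\le n\le2mt$. So the $m$-vertex framework of Proposition \ref{prop:main} has a blow-up with exactly $n$ vertices and $t\le t_v\le2t$ for all $v$. This blow-up has maximum degree at most $4dt$, and it is $(2K_0/t)$-stable by Lemma \ref{lem:blowup}. For $r=8dt$ we have $9r\le k<n$. Applying the two parts of Lemma \ref{lem:complete} in turn, we extend the blow-up to a $k$-regular graph $G$ on the same vertices. By Lemma \ref{lem:stable},
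\[
a_d(G)\ge\frac t{40K_0}\ge\frac1{5760K_0}\cdot\frac kd .
\]

Finally, if $k<2d$ and $n>d(d+1)$, then a $k$-regular graph on $n$ vertices has fewer than $dn-\binom{d+1}2$ edges, so its $d$-dimensional algebraic connectivity is zero.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The assumption $d\ge2$ is necessary in both theorems. It enters the proof through the inequality $N\ge3$, once in the copy gadget and once in the averaging program.

Theorem \ref{thm:regular} and \eqref{eq:trace} show that
\[
c\,\frac kd\le c_d(k)\le\frac kd\qquad\text{for all }d\ge2\text{ and }k\ge2d.
\]
This settles the order of magnitude in \cite[Problem 8.1]{LNPR}, but not the exact value. The constant $c$ given by our proof is extremely small.

\begin{problem}
Determine $c_2(4)$. Does $c_d(2d)$ converge as $d\to\infty$?
\end{problem}

Our graphs contain many cliques of size $d+1$, and it would be interesting to know whether short cycles can be avoided. Random $2d$-regular graphs are conjectured to be $d$-rigid with high probability \cite{KLM}, and their rigidity matrices are known to have asymptotically full rank \cite{Pel}. Since degree $2d$ is no obstruction to a spectral gap, one can ask for more.

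\begin{problem}
Fix $d\ge2$. Are there $2d$-regular $d$-rigidity expanders whose girth tends to infinity? Is there $\epsilon>0$ such that a random $2d$-regular graph $G$ satisfies $a_d(G)\ge\epsilon$ with high probability?
\end{problem}

\end{document}
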